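# The capacity of line networks with finite-blocklength relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a line of $L$ discrete memoryless channels whose relays process blocks of $N$ symbols. Wang, Yang, Dong and Zhang bounded its capacity and obtained order-of-magnitude scaling laws. We prove converses that match decode-and-forward. For arbitrary, non-identical channels, we determine the capacity in terms of point-to-point error probabilities, to within $O(N^{-1/2}\ln^2N)$, uniformly in $L$ and the batch size. For identical channels of capacity $C$ and dispersion $V$, the capacity is
$$C-(\sqrt V+o(1))\sqrt{\ln(NL^2)/N}$$
throughout the range $2\le L\le e^{o(N)}$. We also find the exact constant in the $1/\ln L$ law for fixed batch size, and the exact exponential decay rate for fixed $N$.

## 1. Setting and previous results

Logarithms are natural. We write $h$ for binary entropy, $\mathrm{TV}$ for total variation distance, $d$ for Hamming distance, and $u[i]$ for the $i$th letter of a word $u$.

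Let $Q_1,\dots,Q_L$ be discrete memoryless channels (DMCs) with finite alphabets $\mathcal X,\mathcal Y$, where $|\mathcal Y|\ge2$. Put $W_\ell=Q_\ell^{\otimes N}$. A *scheme* with batch size $M$ and inner blocklength $N$ is a Markov chain
$$S\to U_1\to Y_1\to U_2\to\cdots\to U_L\to Y_L=:Z .$$
The batch $S$ takes at most $K=|\mathcal A|^M\ge2$ values, where $\mathcal A$ is the batch alphabet. The step $U_\ell\to Y_\ell$ is the channel $W_\ell$. All other steps are arbitrary and may be randomized.

As in [1], the capacity of generalized batched network codes is
$$C_L(M,N)=\frac1N\max I(S;Z).$$
We write $C_L(N)=\frac1N\max I(U_1;Z)$ when the batch size is unconstrained.

When all links equal $Q$, we write $W=Q^{\otimes N}$ and $Q_a=Q(\cdot|a)$. We then denote by $C$, $C_0$ and $w$ the capacity, the zero-error capacity and the smallest positive entry of $Q$.

The best previous results known to us are the following.

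**Niesen, Fragouli and Tuninetti [2]** treat identical links. For fixed $N$, they show that $C_L(N)$ tends to the rate of the best zero-error code of length $N$. Decode-and-forward with $N=O(\ln L)$ achieves every rate below $C$. Using a convex decomposition of the channel matrix, they show that logarithmic growth is necessary in many cases.

**Wang, Yang, Dong and Zhang [1, Theorems 4 and 8]** allow non-identical links with zero-error capacity $0$. Their upper bound is a min-cut-type or alphabet-size bound multiplied by
$$\big(1-\varepsilon^{|\mathcal X|N}\big)^L\quad\text{or}\quad\big(1-\varepsilon^{N(2|\mathcal X|^N+n)}\big)^{\lfloor L/n\rfloor},\qquad n=\lceil N\log_2|\mathcal X|\rceil. \tag{1}$$
The first factor applies if each link has an output of probability at least $\varepsilon$ under all inputs. The second applies if every two inputs have such a common output. They deduce three scaling laws:

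- exponential decay in $L$ for fixed $N$;
- $O(1/\ln L)$ for fixed $M$, assuming $N=\Omega(\ln L)$ in the second case;
- $O(1)$ in general.

**Strong data processing** (see Polyanskiy and Wu [3]) replaces (1) by the factor
$$\prod_{\ell=2}^L\eta_{\rm KL}(W_\ell), \tag{2}$$
multiplying $\min\{C(Q_1),N^{-1}\ln K\}$. Here $\eta_{\rm KL}$ is the contraction coefficient for relative entropy. This already removes the double exponential in (1), so we use it as a benchmark too.

Related bounds exist for Gaussian lines [4] and for quantum memories [5].

For identical links with $C>0$ and $\ln L=o(N)$, the factors (1) and (2) equal $1-e^{-\Omega(N)}$. In that range they give essentially nothing beyond the min-cut bound $C$.

## 2. New results

A *$k$-code* for a channel $W$ consists of inputs $u_1,\dots,u_k$ and disjoint output sets $D_1,\dots,D_k$. Its error is $\max_iW(D_i^c|u_i)$. Let $\epsilon_k(W)$ be the least error of a $k$-code. It is nondecreasing in $k$, equals $0$ for $k=1$, and equals $1$ when $k$ exceeds the number of outputs. Put
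$$\Lambda_k=\sum_{\ell=1}^L\epsilon_k(W_\ell),\qquad k^*=\max\{k:\Lambda_k\le\tfrac12\}.$$

**Theorem 1 (all channels and all parameters).** There is a constant $c$, depending only on $|\mathcal Y|$, such that for all $L,M\ge1$, all $N\ge2$ and all DMCs $Q_1,\dots,Q_L$,
$$\left|C_L(M,N)-\frac1N\ln\min\{K,k^*\}\right|\le c\,\frac{\ln^2N}{\sqrt N}.$$
The lower bound is attained by decode-and-forward.

The remaining results concern identical links $Q$ with $C>0$. Let $E_r$ be the random coding exponent of $Q$, and let $R_{\rm cr}$ be its critical rate.

**Corollary 2.**

(a) Let $R_{\rm cr}<R<C$. If $N\to\infty$ and $(\ln L)/N\to E_r(R)$, then $C_L(N)\to R$.

(b) Let $C_0<R<C$. If $L\to\infty$ and $C_L(N)\ge R$, then $N\ge(1-o(1))\ln L/\ln(1/w)$. Thus logarithmic blocklength is necessary for every DMC and every rate above its zero-error capacity.

Let $q$ be the capacity-achieving output distribution. Define
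$$j(a,b)=\ln\frac{Q(b|a)}{q(b)},\qquad v(a)=\operatorname{Var}_{b\sim Q_a}j(a,b),\qquad v(P)=\sum_aP(a)v(a).$$
The *dispersion* $V$ is the minimum of $v(P)$ over capacity-achieving input distributions $P$.

**Theorem 3 (exact gap to the min-cut).** If $N\to\infty$ and $L=L_N\ge2$ satisfies $\ln L=o(N)$, then
$$C_L(N)=C-\big(\sqrt V+o(1)\big)\sqrt{\frac{\ln(NL^2)}{N}} .$$

In particular, if $V>0$, even a single relay costs $(1+o(1))\sqrt{V\ln N/N}$.

For the next result, suppose $C_0=0$. Shannon, Gallager and Berlekamp [6, Part II] showed that the limit
$$E_k=\lim_{N\to\infty}-\tfrac1N\ln\epsilon_k(Q^{\otimes N})$$
exists for each $k\ge2$. It is positive because $C>0$, and finite because $\epsilon_k\ge w^N$.

**Theorem 4 (fixed batch size).** If $C_0=0$ and $K$ is fixed, then
$$\lim_{L\to\infty}\ (\ln L)\,\sup_NC_L(M,N)=\max_{2\le k\le K}E_k\ln k .$$

For the binary symmetric channel BSC($p$), one has $E_k=\lfloor k^2/4\rfloor\binom k2^{-1}\ln\frac1{2\sqrt{p(1-p)}}$ [6]. With $p=0.1$ and $K=16$, the limit is about $0.755$. The upper bounds from (1) and (2) are about $12.8$ and $1.42$.

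Finally, define
$$\sigma=\max_{u,u'}\mathrm{TV}\big(W(\cdot|u),W(\cdot|u')\big),\qquad\theta=\max_{u,u'}W\big(\{y:W(y|u')=0\}\,\big|\,u\big).$$

**Theorem 5 (fixed blocklength).** Let $\lambda=\max\{\sigma^2,\theta\}$. For all $L,M,N\ge1$,
$$\frac{\ln2}{2}\,\lambda^L\le N\,C_L(M,N)\le\left(\frac{|\mathcal X||\mathcal Y|}{w}\right)^N\lambda^{L-1}.$$

If $C_0=0$, then $\lambda\le\sigma<1$, so this gives the exact decay rate. It can be strictly smaller than the rate in (2). For BSC($p$) with $N=2$, we have $\lambda=(1-2p)^2$, whereas $\eta_{\rm KL}(W)\ge(1-2p)^2/(p^2+(1-p)^2)$.

**What is new.** The achievability halves of these results use standard decode-and-forward arguments. The contribution is the matching converses, which replace all three scaling laws of [1] by sharp statements. Below the critical rate, Theorem 1 reduces the network problem to the point-to-point reliability function, which we do not determine.

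**Two standard bounds.** Suppose every hop uses an optimal $k$-code and every relay decodes and re-encodes. The union bound and Fano's inequality give
$$NC_L(M,N)\ge(1-\Lambda_k)\ln k-\ln2\qquad(k\le K). \tag{3}$$
Feinstein's lemma [7] states that, for any input $U$ of a channel $W$ with output $Y$, and any $s>0$,
$$\epsilon_k(W)\le\Pr\left[\ln\frac{W(Y|U)}{P_Y(Y)}\le\ln k+s\right]+e^{-s}. \tag{4}$$

Throughout, conditional laws of $Z$ given $U_\ell=u$ or $Y_\ell=y$ are defined for all $u$ and $y$ by the kernels of the scheme.

## 3. Extracting a code from an arbitrary scheme

In a long line, some hop loses very little information about $Z$. We show that the rest of the network then supplies a decoder for that hop. Put $B=N\ln|\mathcal Y|$.

**Proposition 6.** Suppose $\Lambda_{k+1}\ge108B$, and set $\tau=3\big(B/(2\Lambda_{k+1})\big)^{1/3}\le\frac12$. Then every scheme satisfies
$$I(S;Z)\le\ln k+\tau B+h(\tau).$$

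*Proof.* Put $t=\tau/3$, so that $B/\Lambda_{k+1}=2t^3$. By the Markov property,
$$I(Y_\ell;Z|U_\ell)=I(Y_\ell;Z)-I(U_\ell;Z),$$
and $I(Y_\ell;Z)\le I(U_{\ell+1};Z)$ for $\ell<L$. Summing gives
$$\sum_{\ell=1}^L I(Y_\ell;Z|U_\ell)\le H(Z)\le B.$$
Hence some $\ell$ satisfies
$$\epsilon:=\epsilon_{k+1}(W_\ell)>0,\qquad I(Y_\ell;Z|U_\ell)\le2t^3\epsilon .$$

Write $U=U_\ell$ and $Y=Y_\ell$. Let $F_y$ and $G_u$ be the laws of $Z$ given $Y=y$ and given $U=u$. Since $I(Y;Z|U)=\mathbb E\,D(F_Y\|G_U)$, the inequalities of Pinsker and Markov give
$$\Pr[\mathrm{TV}(F_Y,G_U)>t]\le t\epsilon .$$
Let $D_u=\{y:\mathrm{TV}(F_y,G_u)\le t\}$, and call $u$ *good* if $W_\ell(D_u^c|u)<\epsilon$. By Markov's inequality, $U$ is good with probability at least $1-t$.

Choose a maximal family of good inputs $u_1,\dots,u_n$ whose laws $G_{u_i}$ are pairwise more than $2t$ apart in total variation. The sets $D_{u_i}$ are disjoint, so this family is a code of error less than $\epsilon_{k+1}(W_\ell)$. Therefore $n\le k$.

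Let $J(u)$ be a member of the family minimizing $\mathrm{TV}(G_u,G_{J(u)})$. By maximality, this distance is at most $2t$ for good $u$. So
$$\mathbb E\,\mathrm{TV}(G_U,G_{J(U)})\le3t=\tau.$$
Conditionally on $U$, couple $Z$ optimally with a variable $Z'$ of law $G_{J(U)}$. Then $\Pr[Z\ne Z']\le\tau$, and $U\to J(U)\to Z'$ is a Markov chain. By Fano's inequality,
$$I(S;Z)\le I(U;Z)\le I(U;Z')+H(Z|Z')\le\ln k+h(\tau)+\tau B.\qquad\blacksquare$$

## 4. Proofs of Theorem 1 and Corollary 2

Bound (3) and Proposition 6 involve error probabilities that differ by a factor polynomial in $N$. The next lemma shows that such a factor costs little rate. It uses the blowing-up idea of Ahlswede, Gács and Körner [8], with concentration derived from a variance inequality as in Gromov and Milman [9].

**Lemma 7.** Let $W=Q^{\otimes N}$ for any DMC $Q$ with output alphabet $\mathcal Y$. For an integer $m\ge1$, put
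$$r=\lceil2\sqrt N\rceil,\qquad\Gamma_m=2^{m+1}(N|\mathcal Y|)^{mr}.$$
If $\epsilon_k(W)\le\frac12$ and $k\ge\Gamma_mk'$, then $\epsilon_{k'}(W)\le2^{2-m}\epsilon_k(W)$.

*Proof.* Let $\mu$ be a product measure on $\mathcal Y^N$, and let $\mu(A)\ge\frac12$. Put $f=\min\{d(\cdot,A),r\}$. Let $Y\sim\mu$, and let $Y^{(i)}$ be $Y$ with its $i$th letter resampled. The function $f$ is nonnegative, is $1$-Lipschitz, and vanishes on $A$. So the Efron–Stein inequality gives
$$\operatorname{Var}f\le\sum_i\mathbb E\big(f(Y)-f(Y^{(i)})\big)_+^2\le N\mu(A^c).$$
Also $\operatorname{Var}f\ge r^2\mu(A)\mu(f=r)\ge2N\mu(f=r)$. Thus $\mu(d(\cdot,A)>r)\le\mu(A^c)/2$. Iterating,
$$\mu\big(d(\cdot,A)>mr\big)\le2^{-m}\mu(A^c). \tag{5}$$

Take a $k$-code $(u_i,D_i)$ of error $\epsilon=\epsilon_k(W)$. Let $D_i^+$ be the Hamming neighbourhood of $D_i$ of radius $mr$. A ball of that radius has at most $J=(N|\mathcal Y|)^{mr}$ points. Since the $D_i$ are disjoint, each $y$ lies in at most $J$ of the sets $D_i^+$.

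Select $2k'$ of the $k$ indices uniformly at random. Decode $y$ to the selected $i$ with $y\in D_i$, if there is one. Otherwise decode it to any selected $i$ with $y\in D_i^+$, if there is one.

Suppose $i$ is selected and sent. An error requires one of two events:

- $y\notin D_i^+$;
- $y\notin D_i$, and $y\in D_{i'}^+$ for another selected $i'$.

Each $i'\ne i$ is selected with conditional probability at most $2k'/k$. By (5), the expected error is at most
$$2^{-m}\epsilon+\epsilon J\cdot2k'/k\le2^{1-m}\epsilon.$$
Fix a selection whose average error is at most this value, and keep its better half. $\blacksquare$

**Proof of Theorem 1.** Since $N\ge2$, we have $B>1$. Take $m=\lceil\log_2(864B^4)\rceil$ and $\Gamma=\Gamma_m$. Then
$$2^{2-m}\le\frac1{216B^4},\qquad\ln\Gamma=O(\sqrt N\ln^2N),$$
where the implied constant depends only on $|\mathcal Y|$.

*Lower bound.* Let $k'=\min\{K,\max\{1,\lfloor k^*/\Gamma\rfloor\}\}$. If $k'\ge2$, Lemma 7 applied to every hop gives $\Lambda_{k'}\le1/B$. The same bound is trivial for $k'=1$. Since $\ln k'\le B$, (3) gives
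$$NC_L(M,N)\ge\ln k'-2\ge\ln\min\{K,k^*\}-\ln(2\Gamma)-2 .$$

*Upper bound.* Clearly $NC_L(M,N)\le\ln K$. Put $k=\Gamma(k^*+1)$, so that $\ln k\le\ln k^*+\ln(2\Gamma)$.

Suppose first that $\epsilon_k(W_\ell)\le\frac12$ for all $\ell$. Lemma 7 gives
$$\Lambda_{k+1}\ge\Lambda_k\ge216B^4\Lambda_{k^*+1}>108B^4.$$
Proposition 6 applies with $\tau\le1/(2B)$, and yields $NC_L(M,N)\le\ln k+2$.

Suppose instead that $\epsilon_k(W_\ell)>\frac12$ for some $\ell$. Apply (4) with $s=\ln4$ and an i.i.d. capacity-achieving input. The single-letter information density is a difference of two nonnegative terms of the form $-\ln p(Y)$. Each has second moment at most $|\mathcal Y|$, because $x\ln^2x\le1$ on $[0,1]$. So its variance is at most $2|\mathcal Y|$.

If $\ln(4k)\le NC(Q_\ell)-\sqrt{8|\mathcal Y|N}$, then (4) and Chebyshev's inequality would give $\epsilon_k(W_\ell)\le\frac12$. Therefore
$$NC_L(M,N)\le NC(Q_\ell)\le\ln(4k)+\sqrt{8|\mathcal Y|N}.\qquad\blacksquare$$

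**Proof of Corollary 2.** (a) The random coding and sphere-packing bounds [6, 10] give
$$-\tfrac1N\ln\epsilon_{\lceil e^{NR'}\rceil}(W)\to E_r(R')\qquad(R_{\rm cr}<R'<C),$$
and $E_r$ is strictly decreasing on this interval. Since $k^*=\max\{k:\epsilon_k(W)\le1/(2L)\}$, it follows that $N^{-1}\ln k^*\to R$. Now apply Theorem 1.

(b) Since $C_0<C$, the channel is not deterministic, so $w<1$. Let $k$ be the largest size of a zero-error code for $W$. Then $\ln k\le NC_0$ and $\epsilon_{k+1}(W)\ge w^N$.

Fix $\eta\in(0,1)$, and suppose $N\le(1-\eta)\ln L/\ln(1/w)$. Then $\Lambda_{k+1}\ge L^\eta$ and $B=O(\ln L)$. Proposition 6 gives $C_L(N)\le C_0+O(L^{-\eta/4})$, which is less than $R$ for large $L$. $\blacksquare$

## 5. Proof of Theorem 3

Put $G=\ln(L\sqrt N)$, so that $G\to\infty$ and $G=o(N)$. We must show that
$$NC-NC_L(N)=(\sqrt V+o(1))\sqrt{2NG}.$$

Delete duplicate rows of $Q$ and outputs that never occur. This changes none of $C$, $V$ and $C_L(N)$. Recall that $q>0$ and that $D(Q_a\|q)\le C$ for all $a$, with equality on the support of any capacity-achieving input [10].

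Let $j_0$ be the maximum of $|j(a,b)|$ over pairs with $Q(b|a)>0$. Put $\pi=q^{\otimes N}$ and $j(u,y)=\ln(W(y|u)/\pi(y))$. Hoeffding's inequality gives, for every $u$ and $s>0$,
$$W\big(\{y:j(u,y)>NC+s\}\,\big|\,u\big)\le e^{-s^2/(2Nj_0^2)}. \tag{6}$$

### 5.1 Achievability

This is the usual moderate-deviations calculation; compare [11]. Fix $\eta>0$, and let $s=(\sqrt V+\eta)\sqrt{2NG}=o(N)$. Use an i.i.d. capacity-achieving input attaining $V$. For large $N$, Bernstein's inequality gives
$$\Pr[j(U,Y)\le NC-s]\le\exp\left(-\frac{s^2}{2NV+2j_0s}\right)\le e^{-G}.$$
For $k=\lfloor e^{NC-s-G}\rfloor$, (4) gives $\epsilon_k(W)\le2e^{-G}$, so $\Lambda_k\le2/\sqrt N$. By (3),
$$NC_L(N)\ge NC-s-G-O(\sqrt N)=NC-s-o(\sqrt{NG}).$$

If $V=0$, this and the bound $C_L(N)\le C$ prove the theorem. Assume from now on that $V>0$.

The converse has three steps. First, on runs that deliver nearly $NC$ nats, the input of any given non-final hop can be approximately recovered. Second, near capacity, a small perturbation of the noise prevents such recovery. Third, a second-moment argument adds up the resulting failures over the hops.

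### 5.2 Nearly full information forces approximate recovery

For a variable $A$ in the chain, define the random variable
$$\imath(A)=\ln\frac{P_{Z|A}(Z|A)}{P_Z(Z)}.$$
If $A$ precedes $A'$, the Markov property gives $\mathbb E\,e^{\imath(A)-\imath(A')}\le1$. Hence
$$\Pr[\imath(A)>\imath(A')+s]\le e^{-s}. \tag{7}$$
Also $\mathbb E\,e^{\imath(U_L)-j(U_L,Z)}=\mathbb E[\pi(Z)/P_Z(Z)]\le1$. Combining this with (6) and (7), every $A$ preceding $U_L$ satisfies
$$\Pr[\imath(A)>NC+s]\le2e^{-s/3}+e^{-s^2/(18Nj_0^2)}. \tag{8}$$
Integrating gives $\mathbb E(\imath(U_1)-NC)_+=O(\sqrt N)$.

For $\delta>0$, define the event
$$\mathcal B_\delta=\{\imath(U_1)<N(C-\delta)\}.$$
Markov's inequality, applied to $(NC-\imath(U_1))_+$, yields
$$\Pr[\mathcal B_\delta]\le\frac{NC-I(U_1;Z)+O(\sqrt N)}{\delta N}. \tag{9}$$

**Lemma 8.** For each $\beta\in(0,1)$ there are $\delta,c,N_0>0$, depending only on $Q$ and $\beta$, with the following property. For $N\ge N_0$, every scheme and every $\ell<L$, there is a function $\hat u_\ell$ such that
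$$\Pr\big[\mathcal B_\delta^c\cap\{d(U_\ell,\hat u_\ell(Y_\ell,Z))>\beta N\}\big]\le e^{-cN}.$$

*Proof.* Let $\kappa=\min_{a\ne a'}\|Q_a-Q_{a'}\|_2^2\in(0,2]$, and set
$$\alpha=\frac{\kappa\beta}4,\qquad\gamma=\frac{(\kappa\alpha)^2}{16},\qquad\delta=\min\left\{\frac\gamma{16},\frac{\gamma^2}{64j_0^2}\right\}.$$

*Step 1: a robust decoding score.* Use the quadratic (Brier) score
$$\rho(u,y)=\sum_i\|\mathbf 1_{y[i]}-Q_{u[i]}\|_2^2,$$
where $\mathbf 1_b$ is the point mass at $b$. Each term lies in $[0,2]$. For $Y\sim W(\cdot|u)$,
$$\mathbb E[\rho(u',Y)-\rho(u,Y)]=\sum_i\|Q_{u[i]}-Q_{u'[i]}\|_2^2\in[\kappa\, d(u,u'),\,2d(u,u')].$$
Whenever $\kappa\,d(u,u'')-2d(u,u')\ge\kappa\alpha N$, Hoeffding's inequality therefore gives
$$W\big(\{y:\rho(u'',y)\le\rho(u',y)\}\,\big|\,u\big)\le e^{-2\gamma N}. \tag{10}$$
The condition holds if $u'=u$ and $d(u,u'')>\alpha N$. It also holds if $d(u,u')\le\alpha N$ and $d(u,u'')>\beta N$.

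*Step 2: a typical event.* Write $U=U_\ell$ and $Y=Y_\ell$. For $z$ with $P_Z(z)>0$, let
$$T_z=\{y:P_{Z|Y}(z|y)\ge e^{N(C-2\delta)}P_Z(z)\}.$$
For each fixed $y$, we have $P_Z\{z:y\in T_z\}\le e^{-N(C-2\delta)}$. Hence $\mathbb E\,\pi(T_Z)\le e^{-N(C-2\delta)}$. Call $z$ *light* if $\pi(T_z)\le e^{-N(C-3\delta)}$. Then $Z$ is light except with probability at most $e^{-\delta N}$.

Let $\mathcal G$ be the event that
$$Z\text{ is light},\qquad\imath(U)\ge N(C-2\delta),\qquad N(C-2\delta)\le\imath(Y)\le N(C+\delta).$$
Because $\ell<L$, (8) applies to $Y$. Together with (7), it gives
$$\Pr[\mathcal B_\delta^c\setminus\mathcal G]\le e^{-c'N}$$
for large $N$, where $c'>0$ depends only on $Q$ and $\beta$.

On $\mathcal G$ we have $Y\in T_Z$ and $\imath(Y)-\imath(U)\le3\delta N$. Thus every triple $(u,y,z)$ in $\mathcal G$ satisfies
$$P(u,y,z)\le e^{3\delta N}P(u,z)\,W(y|u). \tag{11}$$
Define the list $\mathcal L_z=\{u:W(T_z|u)\ge e^{-4\delta N}\}$. By (11),
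$$\Pr[\mathcal G\cap\{U\notin\mathcal L_Z\}]\le e^{-\delta N}.$$

*Step 3: the list has a small net.* Let $\mathcal N_z$ be a maximal subset of $\mathcal L_z$ with pairwise distances greater than $\alpha N$. We claim that $|\mathcal N_z|\le e^{\gamma N}$ for light $z$ and large $N$.

If not, take $n=\lceil e^{\gamma N}\rceil$ of its elements $u^1,\dots,u^n$. Partition $\mathcal Y^N$ into sets $D_1,\dots,D_n$ according to which element has the least score. By (10),
$$W(D_m^c|u^m)\le(n-1)e^{-2\gamma N}\le e^{-16\delta N}.$$
By (6), under $W(\cdot|u^m)$ we have $j(u^m,y)\le N(C+\gamma/2)$ except with probability at most $e^{-8\delta N}$.

So, for large $N$, the part of $T_z\cap D_m$ on which this inequality holds has $W(\cdot|u^m)$-measure at least $\frac12e^{-4\delta N}$. Its $\pi$-measure is therefore at least $\frac12e^{-N(C+\gamma/2+4\delta)}$. Summing over $m$,
$$\pi(T_z)\ge\tfrac12e^{-N(C-\gamma/2+4\delta)}\ge\tfrac12e^{-N(C-4\delta)}.$$
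For large $N$ this contradicts lightness, which proves the claim.

*Step 4: the estimator.* Let $\hat u_\ell(y,z)$ minimize $\rho(\cdot,y)$ over $\mathcal N_z$. Choose it arbitrarily if $\mathcal N_z$ is empty.

Let $z$ be light and $u\in\mathcal L_z$. By maximality, some $u'\in\mathcal N_z$ has $d(u,u')\le\alpha N$. By (10) and a union bound over $\mathcal N_z$,
$$W\big(\{y:d(u,\hat u_\ell(y,z))>\beta N\}\,\big|\,u\big)\le e^{-\gamma N}.$$
Using (11) once more, the probability in the lemma is at most
$$e^{-c'N}+e^{-\delta N}+e^{(3\delta-\gamma)N}.\qquad\blacksquare$$

### 5.3 Slightly worse noise prevents approximate recovery

Put $\Delta=\sqrt{2NVG}$. The next proof combines the change of measure used in sphere-packing converses with an entropy derivative of the GEXIT type, due to Méasson, Montanari, Richardson and Urbanke [12].

**Lemma 9.** For each $\eta\in(0,\frac14)$ there is $\beta\in(0,1)$, depending only on $Q$ and $\eta$, such that the following holds for all large $N$. Let $U$ be any input of $W$ with
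$$I(U;Y)\ge NC-(1-4\eta)\Delta.$$
Then there is a channel $\widetilde W$, with the same zero entries as $W$, whose output $\widetilde Y$ on input $U$ satisfies:

(a) $\Pr\big[\widetilde W(\widetilde Y|U)>e^{(1-\eta)G}\,W(\widetilde Y|U)\big]\le\beta/4$;

(b) $\Pr[d(U,\hat U)>\beta N]\ge\beta$ for every Markov chain $U\to\widetilde Y\to\hat U$.

*Proof.* All estimates below are uniform in the law of $U$.

*Step 1: tilted channels.* On the support of $Q_a$, define $Q^t_a(b)\propto Q_a(b)e^{-tj(a,b)}$. Taylor expansion at $t=0$ gives
$$D(Q^t_a\|Q_a)=\tfrac12t^2v(a)+O(t^3),\qquad D(Q^t_a\|q)\le C-tv(a)+O(t^2). \tag{12}$$
Also $|\partial_t\ln Q^t_a(b)|\le2j_0$.

For a type $P$ of positive probability, let $U^P$ have the law of $U$ conditioned on having type $P$. Let $Y^t$ be the output of $(Q^t)^{\otimes N}$ on input $U^P$, and put $I_P(t)=I(U^P;Y^t)$. Standard single-letter bounds and (12) give
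$$I_P(0)\le NI(P,Q)\le NC,\qquad I_P(t)\le N\big(C-tv(P)+O(t^2)\big). \tag{13}$$

*Step 2: a derivative bound.* We claim that
$$|I_P'(t)|\le2j_0\sum_{i=1}^NH\big(U^P[i]\,\big|\,Y^t\big). \tag{14}$$
Give coordinate $i$ its own tilt parameter $t_i$. Abbreviate $X=U^P$, and call the output $Y$. Then
$$H(X|Y)=H(X[i]\mid Y)+H(X\mid X[i],Y).$$
The last term does not depend on $t_i$, because $Y[i]$ is independent of everything else given $X[i]$. Differentiating the first term gives
$$\partial_{t_i}H(X[i]\mid Y)=\mathbb E\Big[\big(\partial_{t_i}\ln Q^{t_i}_{X[i]}(Y[i])\big)\big(-\ln P(X[i]\mid Y)\big)\Big].$$
The contribution from differentiating the logarithm of the posterior vanishes, since posterior probabilities sum to one. The right side is at most $2j_0H(X[i]\mid Y)$ in absolute value. Summing over $i$ proves (14).

*Step 3: efficient types.* The type of $U$ has entropy $O(\ln N)=o(\Delta)$. So, for large $N$, the nonnegative quantity $NC-I_P(0)$ has mean at most $(1-3\eta)\Delta$ over the random type.

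Call $P$ *efficient* if $NC-I_P(0)\le(1-2\eta)\Delta$. By Markov's inequality, the type of $U$ is efficient with probability at least $\eta$. Efficient types satisfy $I(P,Q)\ge C-\Delta/N=C-o(1)$. By compactness, they satisfy $v(P)\ge V-o(1)$ uniformly.

For efficient $P$, put
$$t_P=\frac{(1-\eta)\Delta}{Nv(P)}=O(\sqrt{G/N}).$$
By (13), for large $N$,
$$I_P(0)-I_P(t_P)\ge\eta\Delta-O(G)\ge\eta\Delta/2.$$
By the mean value theorem, some $s_P\in(0,t_P)$ has $|I_P'(s_P)|\ge\eta NV/4$. By (14),
$$\sum_iH\big(U^P[i]\,\big|\,Y^{s_P}\big)\ge\frac{\eta NV}{8j_0}. \tag{15}$$

Define $\widetilde W(\cdot|u)=(Q^{s_P})^{\otimes N}(\cdot|u)$ if $u$ has an efficient type $P$. Otherwise put $\widetilde W(\cdot|u)=W(\cdot|u)$.

*Step 4: proof of (b).* Conditioning on the type can only reduce entropy. So (15) gives
$$\frac1N\sum_iH(U[i]\mid\widetilde Y)\ge\frac{\eta^2V}{8j_0}.$$
Let $p=\mathbb E\,d(U,\hat U)/N$. By Fano's inequality and concavity, the left side is at most $h(p)+p\ln|\mathcal X|$. Hence $p\ge2\beta$ for some $\beta\in(0,1)$ depending only on $Q$ and $\eta$. Since $p\le\beta+\Pr[d(U,\hat U)>\beta N]$, (b) follows.

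*Step 5: proof of (a).* Given an input of efficient type $P$, the variable $\ln(\widetilde W/W)$ is a sum of $N$ independent terms. Its variance is at most $Nt_P^2j_0^2=O(G)$. By (12), its mean is at most
$$\tfrac12Nt_P^2v(P)+O(Nt_P^3)\le(1-\eta)^2G+o(G).$$
For other inputs it is zero. By Chebyshev's inequality, the probability in (a) is $O(1/G)$, which is at most $\beta/4$ for large $N$. $\blacksquare$

### 5.4 Summing over the hops

Fix $\eta\in(0,\frac14)$. Suppose that, for infinitely many $N$, some scheme has
$$I(U_1;Z)\ge NC-(1-4\eta)\Delta .$$
Take $\beta$ from Lemma 9, and then $\delta$ and $c$ from Lemma 8. Write $\mathcal B=\mathcal B_\delta$. By (9),
$$\Pr[\mathcal B]=O(\sqrt{G/N}). \tag{16}$$

For each $\ell<L$, data processing gives $I(U_\ell;Y_\ell)\ge I(U_1;Z)$. So Lemma 9 supplies a channel $\widetilde W_\ell$. Put
$$T=e^{(1-\eta)G},\qquad R_\ell=\frac{\widetilde W_\ell(Y_\ell|U_\ell)}{W(Y_\ell|U_\ell)},\qquad\bar R_\ell=R_\ell\mathbf 1\{R_\ell\le T\}.$$
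Let $\mathcal F_\ell$ be the event $d(U_\ell,\hat u_\ell(Y_\ell,Z))>\beta N$, with $\hat u_\ell$ from Lemma 8.

Reweighting the law of the chain by $R_\ell$ replaces hop $\ell$ by $\widetilde W_\ell$ and leaves every other kernel unchanged. Under the new law, $U_\ell$ has the same distribution, and $U_\ell\to Y_\ell\to\hat u_\ell(Y_\ell,Z)$ is a Markov chain. Lemma 9 therefore gives
$$\mathbb E[\bar R_\ell\mathbf 1_{\mathcal F_\ell}]\ge3\beta/4 .$$
Lemma 8 gives $\mathbb E[\bar R_\ell\mathbf 1_{\mathcal F_\ell\setminus\mathcal B}]\le Te^{-cN}$, which tends to $0$ because $G=o(N)$. Hence, for large $N$, the average $\bar R=\frac1{L-1}\sum_{\ell<L}\bar R_\ell$ satisfies
$$\mathbb E[\bar R\,\mathbf 1_{\mathcal B}]\ge\beta/2 .$$

We have $\mathbb E[\bar R_m\mid U_1,Y_1,\dots,U_m]\le1$. Thus $\mathbb E\bar R_m^2\le T$, and $\mathbb E\bar R_\ell\bar R_m\le1$ for $\ell<m$. Since $T=L\sqrt Ne^{-\eta G}$,
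$$\mathbb E\bar R^2\le1+\frac T{L-1}\le1+2\sqrt N\,e^{-\eta G}.$$
By the Cauchy–Schwarz inequality and (16),
$$\frac{\beta^2}4\le\Pr[\mathcal B]\;\mathbb E\bar R^2=O\Big(\sqrt{G/N}+\sqrt G\,e^{-\eta G}\Big)\to0 .$$
This is a contradiction. So $NC-NC_L(N)\ge(1-4\eta)\Delta$ for all large $N$. Letting $\eta\to0$ proves Theorem 3. $\blacksquare$

*Remark.* Take $L=2$ and $V>0$. Bound (4) and Chebyshev's inequality give $\ln k^*\ge NC-O(\sqrt N)$. So Theorem 3 shows that the error term in Theorem 1 cannot be $o(\sqrt{\ln N/N})$. That term is therefore optimal up to logarithmic factors.

## 6. Proof of Theorem 4

Let $A=\max_{2\le k\le K}E_k\ln k$, and fix $\eta\in(0,1)$.

*Lower bound.* Take a maximizing $k$ and $N=\lceil(1+\eta)\ln L/E_k\rceil$. Then $\Lambda_k\to0$. By (3),
$$C_L(M,N)\ge\frac{A-o(1)}{(1+\eta)\ln L}.$$

*Upper bound.* Since $C_0=0$, we have $\epsilon_k(Q^{\otimes N})>0$ for all $k\ge2$ and all $N$. So there is $c>0$ such that
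$$\epsilon_k(Q^{\otimes N})\ge c\,e^{-(1+\eta)NE_k}\qquad(N\ge1,\ 2\le k\le K).$$
Given $N$, let $k$ be the largest element of $\{2,\dots,K\}$ with $N\ge(1-\eta)\ln L/E_k$. Put $k=1$ if there is none. We claim that, uniformly in $N$,
$$NC_L(M,N)\le\ln k+O(L^{-\eta^2/4}).$$

For $k=K$ this is trivial. For $k<K$, we have $N<(1-\eta)\ln L/E_{k+1}$. Then $B=O(\ln L)$ and $\Lambda_{k+1}\ge cL^{\eta^2}$, so the claim follows from Proposition 6.

By the choice of $k$, we have $(\ln k)/N\le A/((1-\eta)\ln L)$. Hence
$$\sup_NC_L(M,N)\le\frac A{(1-\eta)\ln L}+O(L^{-\eta^2/4}).$$
Let $L\to\infty$ and then $\eta\to0$. $\blacksquare$

## 7. Proof of Theorem 5

*Lower bound.* Send a uniform bit, and use the same two-word code on every hop.

First choose two words attaining $\sigma$, with a test attaining their total variation distance. Each hop becomes a binary channel with $P(1|1)-P(1|0)=\sigma$. For the cascade this difference is $\sigma^L$. Pinsker's inequality gives $I(S;Z)\ge\sigma^{2L}/2$.

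Alternatively, choose $u,u'$ attaining $\theta$ to encode $1$ and $0$. Decode to $1$ exactly when $W(y|u')=0$. The final decision is $1$ with probability $\theta^L/2$, and it then identifies the bit with certainty. So $I(S;Z)\ge\theta^L(\ln2)/2$.

*Upper bound.* Fix a scheme and an output $z$. Let
$$f_\ell(u)=\Pr[Z=z\mid U_\ell=u],\qquad m_\ell=\min f_\ell,\qquad r_\ell=\max f_\ell-m_\ell .$$
Set $(m_{L+1},r_{L+1})=(0,1)$ and $\xi=1/(\lambda w^N)\ge1$. We prove by downward induction that
$$r_\ell^2\le\lambda^{L+1-\ell}(r_\ell+\xi m_\ell). \tag{17}$$
This is clear for $\ell=L+1$.

Let $\ell\le L$. Whatever the relay does, we can write
$$\Pr[Z=z\mid Y_\ell=y]=m_{\ell+1}+r_{\ell+1}\,g(y)\qquad\text{with }0\le g\le1.$$
Put $Wg(u)=\sum_yW(y|u)g(y)$. Let $b=\min Wg$, attained at $u'$, and let $a=\max Wg-b$. Then
$$r_\ell=a\,r_{\ell+1},\qquad m_\ell=m_{\ell+1}+b\,r_{\ell+1}.$$

Since $a\le\sigma$, we have $a^2\le\lambda$. Also, for every $u$,
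$$Wg(u)\le\theta+\sum_{y:\,W(y|u')>0}g(y)\le\theta+b/w^N .$$
Thus $a^2\le a\theta+b/w^N\le\lambda(a+\xi b)$. Using the induction hypothesis and both bounds on $a^2$,
$$\begin{aligned}
r_\ell^2&\le\lambda^{L-\ell}\big(a^2r_{\ell+1}+a^2\xi m_{\ell+1}\big)\\
&\le\lambda^{L+1-\ell}\big((a+\xi b)r_{\ell+1}+\xi m_{\ell+1}\big)=\lambda^{L+1-\ell}(r_\ell+\xi m_\ell).
\end{aligned}$$
This proves (17).

Let $\bar P$ be the law of $Z$ when $U_1$ is uniform on $\mathcal X^N$. Then $\bar P(z)\ge|\mathcal X|^{-N}(m_1+r_1)$. By (17), for every $u$,
$$\big(f_1(u)-\bar P(z)\big)^2\le r_1^2\le\xi\lambda^L|\mathcal X|^N\bar P(z).$$
This holds for every $z$. Therefore
$$I(S;Z)\le\max_uD(P_{Z|U_1=u}\|\bar P)\le\max_u\chi^2(P_{Z|U_1=u}\|\bar P)\le\xi\lambda^L|\mathcal X|^N|\mathcal Y|^N ,$$
which is the stated bound. $\blacksquare$
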